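\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\Oe}{\Omega^{\varepsilon}}
\newcommand{\OeT}{\Omega^{\varepsilon T}}
\newcommand{\Ge}{\Gamma_G^{\varepsilon}}
\newcommand{\GeT}{\Gamma_G^{\varepsilon T}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{A short derivation of the Darcy scale model\\ for precipitation and dissolution in porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Kumar, Neuss-Radu and Pop on the homogenization of a pore scale model for precipitation and dissolution. The model couples convection and diffusion in a perforated domain to a differential inclusion on the grain surfaces.

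The dissolution rate is a discontinuous function of the concentrations. As a function of time, however, it depends on the precipitation rate through a contraction in $L^1$. This one inequality gives the convergence of the precipitate, the limit of the dissolution rate, and uniqueness for the upscaled model. It also shows that the dissolution rate converges strongly. The initial solute concentration need not be smooth or satisfy a compatibility condition.
\end{abstract}

\section{Introduction}

In this paper we revisit the passage from the pore scale model for crystal precipitation and dissolution of van Duijn and Pop \cite{DP} to the Darcy scale model of Knabner, van Duijn and Hengst \cite{KDH}. Kumar, Neuss-Radu and Pop \cite[Theorem 3.1]{KNP} showed that the solutions of the first model converge to the unique solution of the second as the pore size $\ep$ tends to zero. We give a simpler proof of this theorem, including all the convergences listed in \cite[Lemmas 5.2 and 5.4]{KNP}. Statement numbers refer to the arXiv version of that paper.

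The model has three unknowns. A solute of concentration $u$ moves through the pores and precipitates on the grains at a rate $r(u)$. The precipitate has concentration $v$ and dissolves at a rate $w$. This rate equals $1$ while $v>0$, and it may jump to a lower value when the precipitate is used up. Because of the jump, convergence of $u$ and $v$ at a point does not imply convergence of $w$ at that point.

The proof in \cite{KNP} starts with $L^1$ estimates for difference quotients in time, which require smooth and compatible initial data. These estimates are used to extend the solute concentration into the grains. Next, following \cite{MP}, the unfolded precipitate concentrations are shown to form a Cauchy sequence. The limit of the dissolution rate is then identified case by case, and two Gronwall arguments give uniqueness. The abstract of the journal version likewise describes a strong convergence result followed by a separate identification of the rate. For a related system, Ghosh and Mahato \cite{GM} regularize the rate and study iterated limits. Strong compactness of the solute is by now available from general results for perforated domains, see \cite{MZ,GNK} and the recent \cite{DKT}. These results do not address the discontinuous rate.

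Our starting point is that two solutions of the reaction law at a single point satisfy
\begin{equation}\label{eq:key}
\partial_t|v_1-v_2|+|w_1-w_2|\le |r(u_1)-r(u_2)| .
\end{equation}
The usual monotonicity argument discards the term containing $w_1-w_2$. If it is kept, strong convergence of $u$ passes directly to both $v$ and $w$. The Cauchy argument and the identification of the rate are then unnecessary, and uniqueness follows by adding two inequalities. Inequality \eqref{eq:key} is known in the theory of hysteresis, where it gives the Lipschitz continuity of the scalar play and stop operators in $W^{1,1}$, see \cite{BV,BS}. The explicit solution of the reaction law that we use is Skorokhod's reflection formula \cite{Sk}. We prove both facts below.

For the solute we modify the classical extension by reflection \cite{CS,HJ}. The cell mean which enters that construction is averaged also over a time interval of length $\ep^2$. The resulting extension preserves the natural bound on the time derivative, so that no further estimate has to be derived from the equations. Apart from basic facts on Sobolev spaces, the convergence proof uses only the Aubin--Lions lemma and two-scale compactness. As in \cite{KNP}, the flow is decoupled from the chemistry and its homogenization is taken as known.

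\section{Setting of the problem}

Let $\Omega=Z=(0,1)^3$, let $T>0$, and let $\partial\Omega$ be the disjoint union of $\Gamma_D$ and $\Gamma_N$. The reference grain is a nonempty open set $Y_0$ with $\overline{Y_0}\subset Z$. We write $Y=Z\setminus\overline{Y_0}$ and $\Gamma_G=\partial Y_0$. We understand the piecewise smooth geometry of \cite{KNP} in the usual sense: $Y_0$ has Lipschitz boundary and $Y$ is connected. The parameter $\ep$ tends to zero through values with $1/\ep\in\mathbb N$ and $\ep^2\le T$. With $k$ ranging over $\{0,\dots,1/\ep-1\}^3$, put
\[
\Oe=\Omega\setminus\bigcup_k\ep(k+\overline{Y_0}),\qquad \Ge=\bigcup_k\ep(k+\Gamma_G).
\]
Then $\ep|\Ge|=|\Gamma_G|$. A superscript $t$ on a set denotes its product with $(0,t)$. The proofs apply equally to any bounded Lipschitz domain $\Omega$ made up of whole cells.

\subsection{The pore scale model}

With $D>0$ constant and $\bnu$ the outer normal of $\Oe$, the equations are
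\begin{equation}\label{eq:micro}
\left\{
\begin{array}{rcll}
\partial_tu^\ep+\nabla\cdot(\bq^\ep u^\ep-D\nabla u^\ep)&=&0&\text{in }\OeT,\\
-D\bnu\cdot\nabla u^\ep&=&\ep\,\partial_tv^\ep&\text{on }\GeT.
\end{array}\right.
\end{equation}
The solute vanishes on $\Gamma_D$, its total flux vanishes on $\Gamma_N$, and the initial values are $u_I$ and $v_I$. On $\GeT$ the triple $(u^\ep,v^\ep,w^\ep)$ obeys the reaction law
\begin{equation}\label{eq:law}
\partial_tv=r(u)-w,\qquad w\in H(v),\qquad w=\min\{r(u),1\}\ \text{ where }v=0 .
\end{equation}
Here $H(v)=\{0\}$ for $v<0$, $H(0)=[0,1]$, and $H(v)=\{1\}$ for $v>0$. We make the following assumptions.
\begin{enumerate}
\item[(A.1)] The function $r:\mathbb R\to[0,\infty)$ is locally Lipschitz.
\item[(A.2)] It is nondecreasing, $r(0)=0$, and $r(u^*)=1$ for some $u^*>0$.
\item[(A.3)] $u_I\in L^\infty(\Omega)$, $v_I\in H^1(\Omega)$, and $0\le u_I,v_I\le M_0$.
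\item[(A.4)] The velocity $\bq^\ep=\bq^\ep(x)$, extended by zero to the grains, is divergence free in $\Omega$ and satisfies $|\bq^\ep|\le M_q$. Moreover $\bq^\ep\rightharpoonup|Y|\bq$ weakly in $L^2(\Omega)^3$.
\end{enumerate}
These hold in the setting of \cite{KNP}. There $\bq^\ep$ is the Stokes velocity with no slip on the grains, and its uniform bound is assumed. Its weak convergence is the classical derivation of Darcy's law $\bq=-K\nabla P$, $\nabla\cdot\bq=0$, see \cite{SP,A89,MA}. The factor $|Y|$ appears because $K$ is defined in \cite{KNP} by an average over $Y$. Note that (A.4) implies $\bq\in L^\infty(\Omega)^3$.

\subsection{The weak formulation}

We write $(\cdot,\cdot)_Q$ and $\|\cdot\|_Q$ for the scalar product and norm of $L^2(Q)$, and $\langle\cdot,\cdot\rangle$ for duality pairings. Constants $C$ do not depend on $\ep$. Let $X$ and $X_\ep$ be the subspaces of $H^1(\Omega)$ and $H^1(\Oe)$ with zero trace on $\Gamma_D$. With their natural norms, set
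\[
\mathcal U=L^2(0,T;X)\cap H^1(0,T;X'),\qquad
\mathcal U^\ep=L^2(0,T;X_\ep)\cap H^1(0,T;X_\ep').
\]
Elements $g$ of these spaces are continuous in time with values in $L^2$. They satisfy the chain rule $\langle\partial_tg,B'(g)\rangle=\frac{d}{dt}\int B(g)$ whenever $B'$ is Lipschitz and $B'(0)=0$.

\begin{definition}\label{def:micro}
A weak solution of the pore scale model is a triple $(u^\ep,v^\ep,w^\ep)$ in $\mathcal U^\ep\times H^1(0,T;L^2(\Ge))\times L^\infty(\GeT)$ such that $u^\ep(0)=u_I$, $v^\ep(0)=v_I$, the law \eqref{eq:law} holds a.e.\ on $\GeT$, and
\begin{equation}\label{eq:weak}
\int_0^T\langle\partial_tu^\ep,\phi\rangle\,dt+(D\nabla u^\ep-\bq^\ep u^\ep,\nabla\phi)_{\OeT}+\ep(\partial_tv^\ep,\phi)_{\GeT}=0
\end{equation}
for all $\phi\in L^2(0,T;X_\ep)$.
\end{definition}

In \cite{KNP} the existence of such solutions is taken from \cite{DP}. Remark \ref{rem:exist} shows that they also exist under our weaker assumptions.

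\section{The upscaled model and the main result}

Put $\sigma=|\Gamma_G|/|Y|$. The upscaled model consists of
\begin{equation}\label{eq:macro}
\partial_t(u+\sigma v)=\nabla\cdot(S\nabla u-\bq u)\qquad\text{in }\Omega^T
\end{equation}
and the law \eqref{eq:law}, with the same initial and outer boundary conditions as before. To define $S$, let $\xi_i\in H^1_{\rm per}(Y)$, $i=1,2,3$, solve the cell problem
\begin{equation}\label{eq:cell}
(\mathbf e_i+\nabla\xi_i,\nabla\psi)_Y=0\qquad\text{for all }\psi\in H^1_{\rm per}(Y).
\end{equation}
By the Lax--Milgram lemma, $\xi_i$ exists and is unique up to a constant. Then
\[
S_{ij}=D\Big(\delta_{ij}+\frac1{|Y|}\int_Y\partial_{y_j}\xi_i\,dy\Big)
=\frac D{|Y|}(\mathbf e_i+\nabla\xi_i,\mathbf e_j+\nabla\xi_j)_Y .
\]
This matrix is symmetric. It is positive definite because a nonzero linear function is not periodic.

\begin{definition}\label{def:macro}
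A weak solution of the upscaled model is a triple $(u,v,w)$ in $\mathcal U\times H^1(0,T;L^2(\Omega))\times L^\infty(\Omega^T)$ such that $u(0)=u_I$, $v(0)=v_I$, the law \eqref{eq:law} holds a.e.\ in $\Omega^T$, and
\begin{equation}\label{eq:weakmacro}
\int_0^T\langle\partial_tu,\phi\rangle\,dt+(S\nabla u-\bq u,\nabla\phi)_{\Omega^T}+\sigma(\partial_tv,\phi)_{\Omega^T}=0
\end{equation}
for all $\phi\in L^2(0,T;X)$.
\end{definition}

Equation \eqref{eq:macro} is the upscaled equation of \cite{KNP}. In writing \eqref{eq:cell} and \eqref{eq:weakmacro} we have corrected misprinted signs and constants of the arXiv version.

Two notions of convergence will be used. A bounded sequence $g^\ep\in L^2(\OeT)$ converges two-scale to $g\in L^2(\Omega^T\times Y)$ if
\[
\int_{\OeT}g^\ep(t,x)\,\phi(t,x,x/\ep)\to\int_{\Omega^T\times Y}g\,\phi
\]
for all smooth $\phi(t,x,y)$ that are periodic in $y$. Functions on $\Ge$ are transferred to the fixed set $\Omega\times\Gamma_G$ by unfolding \cite{CDG}, that is, $T^\ep g(x,y)=g(\ep[x/\ep]+\ep y)$. A change of variables gives
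\begin{equation}\label{eq:unfold}
\ep\int_{\Ge}g=\int_{\Omega\times\Gamma_G}T^\ep g .
\end{equation}

\begin{theorem}\label{th:main}
Assume (A.1)--(A.4). The upscaled model has exactly one weak solution $(u,v,w)$. Weak solutions $(u^\ep,v^\ep,w^\ep)$ of the pore scale model converge to it, along the whole sequence $\ep\to0$, in the following sense.
\begin{enumerate}
\item[(i)] There are extensions $\tilde u^\ep$ of $u^\ep$ to $\Omega^T$ with $\tilde u^\ep\rightharpoonup u$ in $L^2(0,T;X)$ and $\partial_t\tilde u^\ep\rightharpoonup\partial_tu$ in $L^2(0,T;X')$. They converge strongly in $L^2(0,T;H^s(\Omega))\cap C([0,T];H^{-s}(\Omega))$ for $0<s<1$.
\item[(ii)] $u^\ep$ and $\nabla u^\ep$ converge two-scale to $u$ and $\nabla u+\sum_i\partial_{x_i}u\,\nabla\xi_i$, respectively.
\item[(iii)] $T^\ep v^\ep\to v$, $T^\ep\partial_tv^\ep\to\partial_tv$ and $T^\ep w^\ep\to w$ strongly in $L^p(\Omega^T\times\Gamma_G)$ for $1\le p<\infty$.
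\end{enumerate}
\end{theorem}

By \eqref{eq:unfold}, part (iii) implies the two-scale convergence of $v^\ep$, $\partial_tv^\ep$ and $w^\ep$ on the grain surfaces, as defined in \cite{KNP}.

\section{Uniform estimates}

We begin with the reaction law at a single point. The next lemma contains everything that we need to know about the graph $H$.

\begin{lemma}\label{lem:ode}
Let $a\ge0$ and $0\le f\in L^1(0,T)$. There is a unique pair $(v,w)$, with $v$ absolutely continuous, such that
\[
v(0)=a,\qquad v'=f-w\quad\text{and}\quad w\in H(v)\quad\text{a.e.\ in }(0,T).
\]
It satisfies $v\ge0$, and $w=\min\{f,1\}$ a.e.\ on $\{v=0\}$. The solutions for two sets of data satisfy, for $0\le t\le T$,
\begin{equation}\label{eq:contr}
|v_1(t)-v_2(t)|+\int_0^t|w_1-w_2|\le|a_1-a_2|+\int_0^t|f_1-f_2| .
\end{equation}
\end{lemma}

\begin{proof}
Recall that the derivative of an absolutely continuous function vanishes a.e.\ on its zero set. Let $V$, $W$, $F$ be the differences of the $v_i$, $w_i$, $f_i$. Where $V\ne0$, the monotonicity of $H$ gives $W\sgn V=|W|$, so that $|V|'+|W|=F\sgn V$. Almost everywhere on $\{V=0\}$ we have $|V|'=V'=0$, and hence $W=F$. In both cases $|V|'+|W|\le|F|$. This proves \eqref{eq:contr} and uniqueness.

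For existence put
\[
g(t)=a+\int_0^t(f-1),\qquad \ell(t)=\max_{0\le s\le t}\big(-g(s)\big)^+,\qquad v=g+\ell,\qquad w=1-\ell'.
\]
Then $v\ge0$, $v(0)=a$ and $v'=f-w$. The function $\ell$ is nondecreasing, and it is $1$-Lipschitz because $g'\ge-1$. Thus $0\le w\le1$. If $v(t)>0$, then $-g(t)<\ell(t)$, so $\ell$ is constant near $t$ and $w=1$ there. Hence $w\in H(v)$. Finally, $v'=0$ a.e.\ on $\{v=0\}$, so there $f=w\le1$.
\end{proof}

The formulas show that $(v,w)$ is jointly measurable if the data depend measurably on a parameter.

For a function $g$ of $x$ we write $g_k(y)=g(\ep(k+y))$. Then
\begin{equation}\label{eq:scale}
\|g\|^2_{\Oe}=\ep^3\sum_k\|g_k\|^2_Y,\qquad \ep\|g\|^2_{\Ge}=\ep^3\sum_k\|g_k\|^2_{\Gamma_G},\qquad \nabla g_k=\ep(\nabla g)_k,
\end{equation}
and the first identity also holds for $\Omega$ and $Z$. We use the standard inequalities
\begin{equation}\label{eq:sob}
\sqrt\ep\,\|g\|_{\Ge}\le C\|g\|_{X_\ep},\qquad \|g\|_{L^6(\Oe)}\le C\|g\|_{X_\ep}.
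\end{equation}
The first follows from \eqref{eq:scale} and the trace theorem on $Y$. The second is Sobolev's inequality on $\Omega$ applied to an extension of $g$. One may take the extension of Lemma \ref{lem:ext} below, whose proof does not involve the equations.

The following bounds are quoted in \cite{KNP} from \cite{DP}. We include a proof for completeness.

\begin{lemma}\label{lem:bounds}
There are constants $M\ge u^*$ and $C$, independent of $\ep$, such that every weak solution of the pore scale model satisfies
\[
u^\ep\le M,\qquad |v^\ep|+|\partial_tv^\ep|\le C,\qquad \|u^\ep\|_{\mathcal U^\ep}\le C .
\]
\end{lemma}

\begin{proof}
By (A.2) and $0\le w^\ep\le1$ we have $(w^\ep-r(u^\ep))u^\ep\le u^*$. Testing \eqref{eq:weak} with $u^\ep$ therefore gives
\[
\frac12\frac d{dt}\|u^\ep\|_{\Oe}^2+D\|\nabla u^\ep\|_{\Oe}^2\le M_q\|u^\ep\|_{\Oe}\|\nabla u^\ep\|_{\Oe}+u^*|\Gamma_G| .
\]
By the inequalities of Young and Gronwall, $u^\ep$ is bounded in $L^2(0,T;X_\ep)$.

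The upper bound follows by De Giorgi's truncation method, cf.\ \cite{LSU}. Let $\Lambda\ge\max\{M_0,u^*\}$ and put
\[
z_j=\big(u^\ep-(2-2^{-j})\Lambda\big)^+,\qquad a_j=\|z_j\|^2_{\OeT},\qquad A_j=\{z_{j+1}>0\}\subset\OeT .
\]
On $A_j$ we have $z_j\ge2^{-j-1}\Lambda$. Hence $u^\ep\le2^{j+3}z_j$ on $A_j$, and $|A_j|\le4^{j+1}\Lambda^{-2}a_j$. Test \eqref{eq:weak} with $z_{j+1}$, which vanishes at $t=0$. The surface term is nonnegative, since $r(u^\ep)\ge1$ where $u^\ep\ge u^*$. Young's inequality gives
\[
\sup_t\|z_{j+1}(t)\|^2_{\Oe}+\|\nabla z_{j+1}\|^2_{\OeT}\le C\int_{A_j}|u^\ep|^2\le C4^ja_j .
\]
By \eqref{eq:sob} and H\"older's inequality $\int|z|^{10/3}\le\|z\|_{L^2}^{4/3}\|z\|_{L^6}^2$, the left side controls $\|z_{j+1}\|^2_{L^{10/3}(\OeT)}$. Therefore
\[
a_{j+1}\le|A_j|^{2/5}\|z_{j+1}\|^2_{L^{10/3}(\OeT)}\le C_1\,8^j\Lambda^{-4/5}a_j^{7/5},\qquad a_0\le C_0,
\]
with $C_0,C_1$ independent of $\ep$ and $\Lambda$. Fix $\Lambda$ so large that $C_1\Lambda^{-4/5}C_0^{2/5}\le2^{-8}$. Induction gives $a_j\le2^{-8j}C_0$. Thus $u^\ep\le M:=2\Lambda$, and the same holds for the trace of $u^\ep$.

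It follows that $-1\le\partial_tv^\ep\le r(M)$, which also bounds $v^\ep$. The bound for $\partial_tu^\ep$ in $L^2(0,T;X_\ep')$ can now be read off from \eqref{eq:weak} and \eqref{eq:sob}.
\end{proof}

\begin{remark}\label{rem:exist}
The two lemmas also give existence for fixed $\ep$. Replace $r$ by $\min\{r,r(M)\}$, which does not affect the proof that $u^\ep\le M$. Given $g\in L^2(\GeT)$, apply Lemma \ref{lem:ode} pointwise with data $(v_I,r(g))$, solve the linear problem \eqref{eq:weak} with the resulting $v$ and initial value $u_I$, and take the trace of the solution. Since $\partial_tv$ is bounded independently of $g$, this map is continuous on $L^2(\GeT)$ by \eqref{eq:contr}. Its range is relatively compact by the Aubin--Lions lemma and the trace theorem. Schauder's theorem gives a fixed point. It satisfies $u^\ep\le M$, and so solves the original problem.
\end{remark}

\subsection{An extension result}

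The classical extension \cite{CS,HJ} subtracts the cell mean, reflects the remainder, and adds the mean back. We make two changes. The reflected part is given zero integral over the grain, and the mean is averaged in time. The time derivative is then estimated by duality. The adjoint of an extension operator is also used for this purpose in \cite{Ch}.

\begin{lemma}\label{lem:ext}
Every $f\in\mathcal U^\ep$ has an extension $\tilde f\in\mathcal U$ with $\|\tilde f\|_{\mathcal U}\le C\|f\|_{\mathcal U^\ep}$. If $f$ does not depend on $t$, neither does $\tilde f$.
\end{lemma}

\begin{proof}
Normalize so that $\|f\|_{\mathcal U^\ep}=1$.

\emph{Step 1: reflection in the reference cell.} Cover $\Gamma_G$ by finitely many sets $O_j\Subset Z$ which, in local Cartesian coordinates, have the form $\{|y'|<c_j,\ |y_3-\gamma_j(y')|<d_j\}$. Here $\gamma_j$ is Lipschitz and its graph separates $Y$ from $Y_0$. The map $\rho_j(y)=(y',2\gamma_j(y')-y_3)$ is a Lipschitz involution of $O_j$ which preserves volume and exchanges the two sides. Choose $\eta_j\in C_c^\infty(O_j)$ with $\sum_j\eta_j=1$ on $\Gamma_G$, and $b\in C_c^\infty(Y_0)$ with $\int b=1$. Define a bounded operator $E:L^2(Y)\to L^2(Y_0)$ by
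\[
Eg=E_0g-b\int_{Y_0}E_0g,\qquad E_0g=\sum_j\eta_j\,(g\circ\rho_j).
\]
It is also bounded from $H^1(Y)$ to $H^1(Y_0)$, and it preserves the trace on $\Gamma_G$. Its adjoint is
\[
E^*\varphi=\sum_j\Big[\eta_j\Big(\varphi-\int_{Y_0}b\varphi\Big)\Big]\circ\rho_j .
\]
Thus $E^*$ is bounded from $H^1(Y_0)$ to $H^1(Y)$, its values vanish near $\partial Z$, and $E^*1=0$.

\emph{Step 2: averaging in time.} Continue $f$ by even reflection at $t=T$, and set $\bar f(t)=\ep^{-2}\int_t^{t+\ep^2}f$. For $0\le h\le\ep^2$ the increment $\delta_hf=f(\cdot+h)-f$ satisfies
\[
\|\delta_hf\|^2_{\OeT}\le\|\delta_hf\|_{L^2(0,T;X_\ep')}\,\|\delta_hf\|_{L^2(0,T;X_\ep)}\le Ch .
\]
Now $\bar f-f$ is an average of such increments, and $\partial_t\bar f=\ep^{-2}\delta_{\ep^2}f$. Also $\bar f$ is an average of translates of $f$. Hence
\begin{equation}\label{eq:avg}
\ep^{-1}\|f-\bar f\|_{\OeT}+\ep\|\partial_t\bar f\|_{\OeT}+\|\bar f\|_{\mathcal U^\ep}\le C .
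\end{equation}

\emph{Step 3: the extension.} Let $m_k(t)$ be the mean of $\bar f_k(t)$ over $Y$, and define
\[
\tilde f_k=f_k\ \text{ in }Y,\qquad \tilde f_k=m_k+E(f_k-m_k)\ \text{ in }Y_0 .
\]
The traces on $\Gamma_G$ agree, so $\tilde f(t)\in X$ for a.e.\ $t$. Clearly $\|\tilde f_k\|_Z\le C(\|f_k\|_Y+\|\bar f_k\|_Y)$. Poincar\'e's inequality on $Y$ gives
\[
\|\nabla\tilde f_k\|_Z\le C\|f_k-m_k\|_{H^1(Y)}\le C\big(\|\nabla f_k\|_Y+\|f_k-\bar f_k\|_Y\big).
\]
By \eqref{eq:scale} and \eqref{eq:avg}, $\tilde f$ is bounded in $L^2(0,T;X)$.

\emph{Step 4: the time derivative.} Let $\theta=|Y_0|/|Y|$. Given $\phi\in X$, define $\alpha$ and $\beta$ on $\Oe$ by
\[
\alpha_k=E^*\phi_k,\qquad \beta_k=\frac1{|Y|}\Big(\int_{Y_0}\phi_k-\int_Y\alpha_k\Big)-\theta\phi_k .
\]
The definition of $\tilde f$ gives $(\tilde f_k,\phi_k)_{Y_0}=(f_k,\alpha_k)_Y+(\bar f_k,\theta\phi_k+\beta_k)_Y$. Summing over the cells, we get
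\begin{equation}\label{eq:dual}
(\tilde f,\phi)_\Omega=(f,\phi+\alpha)_{\Oe}+\theta(\bar f,\phi)_{\Oe}+(\bar f,\beta)_{\Oe}.
\end{equation}
Both $\alpha_k$ and $\beta_k$ are linear in $\phi_k$ and vanish when $\phi_k$ is constant. Poincar\'e's inequality on $Z$ therefore gives $\|\alpha_k\|_{H^1(Y)}+\|\beta_k\|_Y\le C\|\nabla\phi_k\|_Z$. Since $\alpha_k$ vanishes near $\partial Z$, we have $\alpha\in X_\ep$, and \eqref{eq:scale} yields
\[
\|\alpha\|_{X_\ep}\le C\|\phi\|_X,\qquad \|\beta\|_{\Oe}\le C\ep\|\phi\|_X .
\]
Differentiating \eqref{eq:dual} in time, we obtain
\[
\|\partial_t\tilde f\|_{X'}\le C\big(\|\partial_tf\|_{X_\ep'}+\|\partial_t\bar f\|_{X_\ep'}+\ep\|\partial_t\bar f\|_{\Oe}\big).
\]
The right side is bounded in $L^2(0,T)$ by \eqref{eq:avg}.
\end{proof}

\section{Compactness of the pore scale solutions}

We recall two classical results.
\begin{enumerate}
\item[(C1)] \emph{Aubin--Lions lemma} \cite[Corollary 4]{Si}. Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact. A set that is bounded in $L^2(0,T;B_0)\cap H^1(0,T;B_1)$ is relatively compact in $L^2(0,T;B)$. If it is also bounded in $L^\infty(0,T;B_0)$, it is relatively compact in $C([0,T];B)$.
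\item[(C2)] \emph{Two-scale compactness} (\cite{Ng}, \cite[Proposition 1.14]{A92}, with time as a parameter). Let $g^\ep\rightharpoonup g$ in $L^2(0,T;H^1(\Omega))$. Along a subsequence, the restrictions of $g^\ep$ and $\nabla g^\ep$ to $\OeT$ converge two-scale to $g$ and $\nabla g+\nabla_yg_1$, for some $g_1\in L^2(\Omega^T;H^1_{\rm per}(Z))$.
\end{enumerate}

\begin{lemma}\label{lem:comp}
Every sequence $\ep\to0$ has a subsequence along which (i) and (iii) of Theorem \ref{th:main} hold for some triple $(u,v,w)$. This triple lies in the spaces of Definition \ref{def:macro} and satisfies \eqref{eq:law} and $v(0)=v_I$. Moreover, $u^\ep$ and $\nabla u^\ep$ converge two-scale to $u$ and $\nabla u+\nabla_yu_1$ for some $u_1\in L^2(\Omega^T;H^1_{\rm per}(Z))$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:bounds} and \ref{lem:ext}, the extensions $\tilde u^\ep$ are bounded in $\mathcal U$, and hence in $L^\infty(0,T;L^2(\Omega))$. A subsequence converges weakly in $\mathcal U$ to some $u$. We obtain (i) from (C1), used with $X\subset H^s\subset H^{-1}$ and with $L^2\subset H^{-s}\subset H^{-1}$. The last assertion is (C2).

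For $g\in H^1(\Omega)$, the trace and Poincar\'e inequalities on $Z$ give
\begin{equation}\label{eq:trace}
\|T^\ep g-g\|^2_{\Omega\times\Gamma_G}=\ep^3\sum_k\int_Z\int_{\Gamma_G}|g_k(y)-g_k(z)|^2\,ds_y\,dz\le C\ep^2\|\nabla g\|^2_\Omega .
\end{equation}
Applying this to $v_I$ and to $\tilde u^\ep(t)$, we find that $T^\ep v_I\to v_I$ in $L^2(\Omega\times\Gamma_G)$ and $T^\ep u^\ep\to u$ in $L^2(\Omega^T\times\Gamma_G)$. In particular $u\le M$. The function $r$ vanishes on $(-\infty,0]$ and is therefore Lipschitz on $(-\infty,M]$. Hence $r(T^\ep u^\ep)\to r(u)$ in $L^2(\Omega^T\times\Gamma_G)$.

For a.e.\ $x\in\Omega$ we now \emph{define} $(v,w)(\cdot,x)$ as the solution in Lemma \ref{lem:ode} with data $v_I(x)$ and $r(u(\cdot,x))$. Then \eqref{eq:law} holds, and $v$, $\partial_tv$, $w$ are bounded. For a.e.\ $(x,y)$, the pair $(T^\ep v^\ep,T^\ep w^\ep)(\cdot,x,y)$ is the solution with data $T^\ep v_I$ and $r(T^\ep u^\ep)$. Integrating \eqref{eq:contr} over $\Omega\times\Gamma_G$ gives, for every $t\le T$,
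\begin{multline*}
\|T^\ep v^\ep(t)-v(t)\|_{L^1(\Omega\times\Gamma_G)}+\|T^\ep w^\ep-w\|_{L^1(\Omega^t\times\Gamma_G)}\\
\le\|T^\ep v_I-v_I\|_{L^1(\Omega\times\Gamma_G)}+\|r(T^\ep u^\ep)-r(u)\|_{L^1(\Omega^T\times\Gamma_G)}\longrightarrow0 .
\end{multline*}
It follows that $T^\ep\partial_tv^\ep=r(T^\ep u^\ep)-T^\ep w^\ep$ converges to $\partial_tv$ in $L^1$ as well. All three sequences are uniformly bounded, so they converge in $L^p$ for every $p<\infty$.
\end{proof}

\section{Passing to the limit}

The limit triple already satisfies the reaction law. Only the linear equation \eqref{eq:weak} remains to be treated.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take a subsequence as in Lemma \ref{lem:comp}. First test \eqref{eq:weak} with $\phi^\ep=\ep\,\varphi(t,x)\psi(x/\ep)$, where $\varphi\in C_c^\infty(\Omega^T)$ and $\psi$ is smooth and periodic. The time term equals $-(u^\ep,\partial_t\phi^\ep)_{\OeT}$. Both this term and the surface term are $O(\ep)$ by Lemma \ref{lem:bounds}. Since $\bq^\ep$ is divergence free in $\Omega$ and vanishes in the grains, also
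\[
(\bq^\ep u^\ep,\nabla\phi^\ep)_{\OeT}=-(\bq^\ep\cdot\nabla u^\ep,\phi^\ep)_{\OeT}=O(\ep).
\]
Only the diffusion term survives, and in the limit
\[
\int_{\Omega^T}\varphi\,(\nabla u+\nabla_yu_1,\nabla\psi)_Y\,dx\,dt=0 .
\]
By density and uniqueness in \eqref{eq:cell}, $\nabla_yu_1=\sum_i\partial_{x_i}u\,\nabla\xi_i$ in $\Omega^T\times Y$. This proves (ii).

In particular $D\nabla u^\ep$, extended by zero, converges weakly in $L^2(\Omega^T)^3$ to $|Y|S\nabla u$. Likewise $u^\ep$, extended by zero, converges weakly to $|Y|u$. By (A.4) and the strong convergence of $\tilde u^\ep$, we also have $\bq^\ep\tilde u^\ep\rightharpoonup|Y|\bq u$ in $L^2(\Omega^T)^3$.

Now let $\phi\in C^1([0,T];X)$ with $\phi(T)=0$. Integration by parts in time and \eqref{eq:unfold} turn \eqref{eq:weak} into
\[
-(u^\ep,\partial_t\phi)_{\OeT}+(D\nabla u^\ep-\bq^\ep u^\ep,\nabla\phi)_{\OeT}+(T^\ep\partial_tv^\ep,T^\ep\phi)_{\Omega^T\times\Gamma_G}=(u_I,\phi(0))_{\Oe}.
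\]
The surface term tends to $|\Gamma_G|(\partial_tv,\phi)_{\Omega^T}$ by (iii) and \eqref{eq:trace}. The right side tends to $|Y|(u_I,\phi(0))_\Omega$. Passing to the limit and dividing by $|Y|$, we obtain
\[
-(u,\partial_t\phi)_{\Omega^T}+(S\nabla u-\bq u,\nabla\phi)_{\Omega^T}+\sigma(\partial_tv,\phi)_{\Omega^T}=(u_I,\phi(0))_\Omega .
\]
Since $u\in\mathcal U$, this is equivalent to \eqref{eq:weakmacro} together with $u(0)=u_I$. Thus $(u,v,w)$ is a weak solution of the upscaled model. By Theorem \ref{th:unique} below it is the only one. Every subsequence therefore has a further subsequence with this same limit, and the whole sequence converges.
\end{proof}

\section{Uniqueness for the upscaled model}

The argument is an $L^1$ contraction, as in \cite{NPR} for the pore scale model. With \eqref{eq:contr} at hand, the reaction terms cancel.

\begin{theorem}\label{th:unique}
The upscaled model has at most one weak solution.
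\end{theorem}

\begin{proof}
Let $(U,V,W)$ be the difference of two weak solutions $(u,v,w)$ and $(\hat u,\hat v,\hat w)$. Put $R=r(u)-r(\hat u)$, so that $R=\partial_tV+W\in L^2(\Omega^T)$. Test the difference of the equations \eqref{eq:weakmacro} on $(0,t)$ with $s_\delta(U)$, where $s_\delta(z)=\max\{-1,\min\{1,z/\delta\}\}$. The diffusion term is nonnegative. The convection term is bounded in absolute value by
\[
\|\bq\|_{L^\infty(\Omega)}\int_{\{0<|U|<\delta\}}|\nabla U|,
\]
which tends to zero as $\delta\to0$. Since $r$ is nondecreasing, $R\sgn U=|R|$. Letting $\delta\to0$ therefore gives
\[
\int_\Omega|U(t)|\le\sigma\int_{\Omega^t}(W-R)\sgn U\le\sigma\int_{\Omega^t}\big(|W|-|R|\big).
\]
On the other hand, \eqref{eq:contr} gives
\[
\sigma\int_\Omega|V(t)|\le\sigma\int_{\Omega^t}\big(|R|-|W|\big).
\]
Adding the two inequalities shows that $U=V=0$. Then $W=R-\partial_tV=0$.
\end{proof}

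\end{document}
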